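\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\E{\operatorname{\mathbb{E}}}
\def\X{\boldsymbol{X}}
\def\y{\boldsymbol{y}}
\def\Om{\boldsymbol{\varOmega}}
\def\Complexes{\mathbb{C}}
\def\fix{\triangleright}
\def\barDelta{\bar{\Delta}}

\begin{document}

\title{A short proof of Isaev's tail bound for cumulant series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Isaev's bound on the error made by truncating the cumulant series of a complex function of independent random variables. Each cumulant is estimated directly by a sum over trees, which Cayley's formula evaluates. The tree inequality involved is due to F\'eray, M\'eliot and Nikeghbali, and we prove it by a brief induction. The argument also improves the constants, removes the restriction $\alpha\le 1/100$, and shows that the whole series converges.
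\end{abstract}

\section{Introduction}

If $W$ is a bounded complex random variable, then $\log\E e^{zW}$ is analytic near the origin. The \textit{cumulants} $\kappa_r(W)$ are its derivatives there, so that
\begin{equation}\label{cum:def}
  \E e^{zW}=\exp\biggl(\sum_{r\ge1}\frac{\kappa_r(W)z^r}{r!}\biggr)
  \qquad\text{for small $|z|$.}
\end{equation}
Our subject is how well the first $m$ terms of this series determine $\E e^{W}$ when $W$ is a function of many independent variables. For $m=2$, this was studied by Catoni~\cite{Catoni} in the real case and by Isaev and McKay~\cite{mother} in the complex case. Isaev, McKay and Zhang~\cite{eulerian} allowed any $m$ for real functions. Isaev~\cite{Isaev} then did so for complex functions, and his result, Theorem~\ref{T:Isaev} below, underlies the enumeration of graph factors in~\cite{factors}.

We keep the notation of~\cite{Isaev}. Throughout, $X_1,\ldots,X_n$ are independent, $\X=(X_1,\ldots,X_n)$ has values in $\Om=\varOmega_1\times\cdots\times\varOmega_n$, and $f:\Om\to\Complexes$ is bounded and measurable. Given $U\subseteq[n]=\{1,\ldots,n\}$ and $\y\in\Om$, write $\X\fix_U\y$ for the result of replacing $X_j$ by $y_j$ for every $j\in U$. For $V\subseteq[n]$ and $k\in[n]$, put
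\[
  \barDelta_V=\sup_{\y\in\Om}\,\biggl|\sum_{U\subseteq V}(-1)^{|U|}\E f(\X\fix_U\y)\biggr|,
  \qquad
  S_k=\max_{j\in[n]}\sum_{V\ni j,\ |V|=k}\barDelta_V .
\]
For an integer $m\ge1$ and a number $\alpha\ge0$, consider the condition
\begin{equation}\label{hyp}
  \sum_{k=t}^n e^{3\alpha k/2}\,2^t\binom{k-1}{t-1}S_k\le\alpha
  \qquad\text{for all $t\in[m]$.}
\end{equation}

\begin{thm}[Isaev \cite{Isaev}]\label{T:Isaev}
If \eqref{hyp} holds and $\alpha\le\frac1{100}$, then
\begin{equation}\label{trunc}
  \E e^{f(\X)}=(1+\delta)^n\exp\biggl(\sum_{r=1}^m\frac{\kappa_r(f(\X))}{r!}\biggr)
\end{equation}
for some $\delta\in\Complexes$ with $|\delta|\le e^{(100\alpha)^{m+1}}-1$, and
\[
  |\kappa_r(f(\X))|\le n\,\frac{(r-1)!}{50r}\,(80\alpha)^r
  \qquad\text{for $2\le r\le m$.}
\]
\end{thm}

The only earlier proof we know is the one in~\cite{Isaev}. It constructs a Banach algebra of decompositions of functions, equips it with difference operators and conditional cumulants, and integrates out the coordinates one by one. Its two key estimates come from repeating the arguments of \cite[Section~6]{eulerian} inside that algebra. All of this can be avoided by bounding the cumulants of order greater than $m$ as well, and adding them up.

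\begin{thm}\label{T:main}
If \eqref{hyp} holds, then
\begin{equation}\label{allcum}
  |\kappa_r(f(\X))|\le n\,\frac{(r-2)!}{32}\,(6\alpha)^{\min\{r,\,m+1\}}
  \qquad\text{for all $r\ge2$.}
\end{equation}
The series $\sum_{r\ge1}\kappa_r(f(\X))/r!$ converges absolutely, its exponential equals $\E e^{f(\X)}$, and \eqref{trunc} holds for some $\delta\in\Complexes$ with
\[
  |\delta|\le \exp\biggl(\frac{(6\alpha)^{m+1}}{32m}\biggr)-1 .
\]
\end{thm}

Theorem~\ref{T:main} contains Theorem~\ref{T:Isaev}, since $\frac{1}{32}6^r\le\frac{1}{100}80^r\le\frac{r-1}{50r}80^r$ for $r\ge2$.

The ingredients have the following origins. The use of the Hoeffding decomposition~\cite{Hoeffding} in this problem is Isaev's. The bound on a joint cumulant by a number of trees, Lemma~\ref{L:tree}, is due to F\'eray, M\'eliot and Nikeghbali \cite[Chapter~9]{FMN}, who proved it for dependency graphs by regrouping a sum over set partitions and used it to bound cumulants of sums; see also the survey~\cite{DJS}. Dasgupta, Warsi and Chatterjee~\cite{DWC} derive a bound of the same kind by Penrose's method. We prove it instead by induction, from the simplest case of the Leonov--Shiryaev formula~\cite{LS}. Summing over a tree from its leaves and then applying Cayley's formula is a standard step in cluster expansions; see~\cite{Procacci}. Our contribution consists of the inductive proof and the observation, in Section~\ref{S:tail}, that \eqref{hyp} controls the resulting sum for every $r$.

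Section~\ref{S:applications} records two consequences of Theorem~\ref{T:main}. The proof is in Section~\ref{S:proof}, which does not depend on them.

\section{Some applications}\label{S:applications}

Since \eqref{allcum} covers all orders, even the case $m=1$ describes the entire cumulant series.

\begin{cor}\label{C:disc}
Suppose $\sum_{k=1}^n e^{\beta k}S_k\le a$, where $a,\beta>0$, and let $\rho=\beta/(3a)$. Then $\E e^{zf(\X)}\ne0$ for $|z|\le\rho$, and
\[
  |\kappa_r(f(\X))|\le\tfrac12\,n\beta^2(r-2)!\,\rho^{-r}
  \qquad\text{for all $r\ge2$.}
\]
\end{cor}

\begin{proof}
For $|z|\le\rho$, the function $zf$ satisfies \eqref{hyp} with $m=1$ and $\alpha=2\beta/3$. By Theorem~\ref{T:main}, $\E e^{zf(\X)}$ is the exponential of its cumulant series, so it is nonzero. The bound is \eqref{allcum} for the function $\rho f$.
\end{proof}

Zero-free regions of this type are familiar in statistical mechanics. See Israel~\cite{Israel}, and also Barvinok~\cite{Barvinok}, who obtains a radius of optimal order for sums of local Lipschitz functions.

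Next, suppose in addition that $f$ is real and $f(\X)$ has variance $\sigma^2>0$. Summing the bounds of Corollary~\ref{C:disc} over $r\ge3$ shows that, for $|t|\le\rho\sigma$,
\[
  \E e^{it(f(\X)-\E f(\X))/\sigma}=e^{-t^2/2+\theta},
  \qquad\text{where }\ |\theta|\le\frac{27\,n a^3|t|^3}{4\beta\sigma^3}.
\]
An estimate of this form is the starting point for the Berry--Esseen-type bound in \cite[Section~2.1]{Isaev}.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first bound a single joint cumulant. Summation then gives a bound on $\kappa_r(f(\X))$ in terms of $S_1,\ldots,S_n$ that is valid for every $f$. Condition~\eqref{hyp} enters only in the last step.

\subsection{Joint cumulants and trees}

The joint cumulant $\kappa(Y_1,\ldots,Y_r)$ of bounded complex random variables is the coefficient of $t_1\cdots t_r$ in $\log\E e^{t_1Y_1+\cdots+t_rY_r}$. Being the $r$th derivative of $Y\mapsto\log\E e^Y$ at $0$, it is symmetric and multilinear, and it equals $\kappa_r(W)$ when all its arguments equal $W$. It vanishes if $r\ge2$ and $Y_1$ is independent of $(Y_2,\ldots,Y_r)$, because the logarithm is then a function of $t_1$ plus a function of $t_2,\ldots,t_r$.

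Write $Y_A$ for the list $(Y_i)_{i\in A}$. For $r\ge2$, we have
\begin{equation}\label{merge}
  \kappa(Y_1,\ldots,Y_r)=\kappa(Y_1Y_2,Y_3,\ldots,Y_r)
  -\sum_{A,B}\kappa(Y_1,Y_A)\,\kappa(Y_2,Y_B),
\end{equation}
where $A$ runs over all subsets of $\{3,\ldots,r\}$ and $B=\{3,\ldots,r\}\setminus A$. To see this, put $H=\sum_{i\ge3}t_iY_i$ and
\[
  \langle Y\rangle=\frac{\partial}{\partial s}\log\E e^{sY+H}\Big|_{s=0}
  =\frac{\E(Ye^H)}{\E e^H}.
\]
The coefficient of $\prod_{i\in A}t_i$ in $\langle Y\rangle$ is $\kappa(Y,Y_A)$. Hence \eqref{merge} follows on taking the coefficient of $t_3\cdots t_r$ in
\[
  \frac{\partial^2}{\partial t_1\partial t_2}\log\E e^{t_1Y_1+t_2Y_2+H}\Big|_{t_1=t_2=0}
  =\langle Y_1Y_2\rangle-\langle Y_1\rangle\langle Y_2\rangle .
\]

Say that a tree on the vertex set $[r]$ \textit{fits} a list of sets $V_1,\ldots,V_r\subseteq[n]$ if $V_i\cap V_j\ne\emptyset$ for each of its edges $ij$. Let $\tau(V_1,\ldots,V_r)$ be the number of such trees.

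\begin{lemma}[F\'eray, M\'eliot, Nikeghbali \cite{FMN}]\label{L:tree}
Suppose that, for each $i\in[r]$, the variable $Y_i$ is a measurable function of $(X_j)_{j\in V_i}$ with $|Y_i|\le1$. Then
\[
  |\kappa(Y_1,\ldots,Y_r)|\le2^{r-1}\,\tau(V_1,\ldots,V_r).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, the claim is $|\E Y_1|\le1$. Let $r\ge2$. If $V_1$ meets none of the other sets, the cumulant vanishes, so by symmetry we may assume $V_1\cap V_2\ne\emptyset$. Every cumulant on the right of \eqref{merge} has fewer than $r$ arguments, and $|A|+|B|=r-2$. Therefore
\[
  |\kappa(Y_1,\ldots,Y_r)|\le2^{r-2}\Bigl(\tau(V_1\cup V_2,V_3,\ldots,V_r)
  +\sum_{A,B}\tau(V_1,V_A)\,\tau(V_2,V_B)\Bigr).
\]
It suffices to show that each of the two terms in the large parentheses is at most $\tau(V_1,\ldots,V_r)$.

Take a tree counted by the first term, and split the vertex carrying $V_1\cup V_2$ into an edge $12$. Join each former neighbour $i$ of that vertex to $1$ if $V_i$ meets $V_1$, and to $2$ otherwise. The new tree fits $V_1,\ldots,V_r$, and contracting $12$ recovers the original.

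Take a pair of trees counted by the second term, and connect them by the edge $12$. The new tree fits $V_1,\ldots,V_r$, and deleting $12$ recovers $A$, $B$ and the pair.
\end{proof}

\subsection{Summation over the Hoeffding decomposition}

We use Cayley's formula in the following form: for $r\ge2$,
\begin{equation}\label{Cayley}
  \sum_T\prod_{i=1}^r x_i^{d_T(i)-1}=(x_1+\cdots+x_r)^{r-2},
\end{equation}
where $T$ runs over the trees on $[r]$ and $d_T(i)$ is the degree of $i$ in $T$. It holds because the Pr\"ufer code is a bijection from these trees to $[r]^{r-2}$, and $i$ occurs $d_T(i)-1$ times in the code of $T$.

\begin{lemma}\label{L:sum}
For every $r\ge2$,
\[
  |\kappa_r(f(\X))|\le 2^{r-1}n\sum_{k_1,\ldots,k_r\in[n]}
  (k_1+\cdots+k_r)^{r-2}\,S_{k_1}\cdots S_{k_r}.
\]
\end{lemma}

\begin{proof}
The Hoeffding components of $f$ are
\[
  f_V(\y)=\sum_{U\subseteq V}(-1)^{|V|-|U|}\E f(\X\fix_U\y),\qquad V\subseteq[n].
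\]
The function $f_V$ depends only on $(y_j)_{j\in V}$, and $\sup|f_V|=\barDelta_V$ by definition. By inclusion--exclusion, $f=\sum_Vf_V$. The constant $f_\emptyset$ does not affect $\kappa_r$ for $r\ge2$, so multilinearity and Lemma~\ref{L:tree} give
\begin{equation}\label{treesum}
  |\kappa_r(f(\X))|\le2^{r-1}\sum_T\ \sum_{V_1,\ldots,V_r}\barDelta_{V_1}\cdots\barDelta_{V_r},
\end{equation}
where $T$ runs over the trees on $[r]$ and the inner sum is over the lists of nonempty sets that $T$ fits.

Fix $T$ and the sizes $k_i=|V_i|$. Root $T$ at $1$, and sum over the sets one at a time, treating children before their parents. If $i$ has parent $p$, then $V_i$ must contain one of the $k_p$ elements of $V_p$, so the sum of $\barDelta_{V_i}$ is at most $k_pS_{k_i}$, whatever $V_p$ is. At the root,
\[
  \sum_{|V|=k_1}\barDelta_V=\frac1{k_1}\sum_{j=1}^n\ \sum_{V\ni j,\ |V|=k_1}\barDelta_V
  \le\frac{nS_{k_1}}{k_1}.
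\]
The root has $d_T(1)$ children, and any other vertex $i$ has $d_T(i)-1$. Thus this tree and these sizes contribute at most $n\prod_{i=1}^r k_i^{d_T(i)-1}S_{k_i}$ to the double sum in \eqref{treesum}. Now sum over $T$ using \eqref{Cayley}, and then over the sizes.
\end{proof}

\subsection{From trees to the tail bound}\label{S:tail}

Assume \eqref{hyp}. We first prove \eqref{allcum}. If $\alpha=0$, then every $S_k$ is zero and \eqref{allcum} follows from Lemma~\ref{L:sum}. So let $\alpha>0$, and define
\[
  \gamma=\frac{3\alpha}2,\qquad P(x)=\sum_{i=0}^{m-1}\frac{x^i}{i!},\qquad w(k)=e^{\gamma k}P(k/4).
\]
The weight $w$ will absorb the $r-2$ powers of $k_1+\cdots+k_r$ in Lemma~\ref{L:sum}. Its polynomial factor takes up to $m-1$ of them at a cost of $4$ each, and its exponential factor takes the others at a cost of $1/\gamma$ each.

Consider the binomial expansion
\[
  e^{kx}=\sum_{t\ge1}\binom{k-1}{t-1}e^x(e^x-1)^{t-1}.
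\]
Every summand has nonnegative Taylor coefficients, and those with $t>m$ are divisible by $x^m$. Hence, for $x\ge0$, the summands with $t\le m$ add up to at least $P(kx)$. Taking $x=\frac14$ and using $e^{1/4}<\frac97$ together with \eqref{hyp}, we obtain
\begin{equation}\label{weight}
  \sum_{k=1}^n w(k)S_k
  \le\frac97\sum_{t=1}^m\Bigl(\frac27\Bigr)^{t-1}\frac{\alpha}{2^t}
  \le\frac{9\alpha}{14}\cdot\frac76=\frac\gamma2 .
\end{equation}

Let $r\ge2$, $q=\min\{r-2,\,m-1\}$ and $K=k_1+\cdots+k_r$. Keeping one term from the expansion of each factor of $w(K)$ gives
\[
  w(K)\ge\frac{(\gamma K)^{r-2-q}}{(r-2-q)!}\cdot\frac{(K/4)^q}{q!}
  \ge\frac{\gamma^{r-2-q}K^{r-2}}{4^q\,(r-2)!}.
\]
On the other hand, $w(K)\le w(k_1)\cdots w(k_r)$, because
\[
  P(x+y)=\sum_{i+j<m}\frac{x^iy^j}{i!\,j!}\le P(x)P(y)\qquad\text{for $x,y\ge0$.}
\]
Inserting these two inequalities into Lemma~\ref{L:sum} and applying \eqref{weight}, we get
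\begin{align*}
  |\kappa_r(f(\X))|
  &\le2^{r-1}n\,(r-2)!\,4^q\gamma^{q+2-r}\biggl(\sum_{k=1}^n w(k)S_k\biggr)^{\!r}\\
  &\le n\,\frac{(r-2)!}{32}\,(4\gamma)^{q+2}.
\end{align*}
This is \eqref{allcum}, since $4\gamma=6\alpha$ and $q+2=\min\{r,\,m+1\}$.

Finally, \eqref{allcum} implies
\[
  \sum_{r>m}\frac{|\kappa_r(f(\X))|}{r!}
  \le\frac{n(6\alpha)^{m+1}}{32}\sum_{r>m}\frac1{r(r-1)}
  =\frac{n(6\alpha)^{m+1}}{32m}.
\]
So, for $W=f(\X)$, the series in \eqref{cum:def} converges absolutely and uniformly on $|z|\le1$. The left side of \eqref{cum:def} is entire. Therefore \eqref{cum:def} holds for $|z|<1$ by the identity theorem, and at $z=1$ by continuity. This gives \eqref{trunc} with
\[
  \delta=\exp\biggl(\frac1n\sum_{r>m}\frac{\kappa_r(f(\X))}{r!}\biggr)-1,
\]
and the bound on $\delta$ follows from $|e^u-1|\le e^{|u|}-1$. Theorem~\ref{T:main} is proved, and with it Theorem~\ref{T:Isaev}. \qed

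\end{document}
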